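# C\*-envelopes and co-universality for product systems over cancellative categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the C\*-envelope of the tensor algebra of an arbitrary product system over an arbitrary cancellative monoid or small category, and prove that it is co-universal. No embedding in a group is assumed. For trivial coefficients the envelope is the essential C\*-algebra of the boundary groupoid. It can differ from the boundary quotient, which answers a question of X. Li in the negative. We also show that a coaction of a discrete group on an operator algebra need not extend to the C\*-envelope.

## 1. Introduction

### Previously known results

Dor-On, Kakariadis, Katsoulis, Laca and Li [4, Theorem 4.9] considered compactly aligned product systems over right LCM submonoids of groups. They proved that the equivariant C\*-envelope of the tensor algebra is co-universal, in the sense of [3], for injective, gauge-compatible, Nica-covariant representations. The strongest later results that I know of are the following.

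* Sehnem [12] treated all product systems over submonoids of groups, and showed that the equivariant and ordinary envelopes agree. She proved co-universality for injective gauge-compatible representations that satisfy all relations of the Fell bundle of the Fock algebra. When the left actions are injective, she needs only the relations attached to the empty constructible ideal.
* Brix, Bruce and Dor-On [2] proved that a coaction $\delta$ extends to the C\*-envelope if it is normal, meaning that $(\mathrm{id}\otimes\lambda)\delta$ is completely isometric. For trivial coefficients, they identified the envelope with the boundary quotient for subcategories of groupoids, cancellative right LCM monoids, and finitely aligned $P$-graphs.

These results rely on group coactions, which need not separate the elements of a cancellative monoid. They leave open the case of product systems over general cancellative monoids. They also leave open the general case of two questions recorded in [2]:

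* Li's question, whether the envelope for a left cancellative category is its boundary quotient;
* the question from [4, §3], whether every coaction extends to the C\*-envelope.

### Setting

Throughout, $P$ is a small category that is left and right cancellative. Monoids are the one-object case. We identify objects with identity arrows and write $d(p)$ for the domain of $p$.

A *product system* $X$ over $P$ consists of a C\*-algebra $X_v$ for each object $v$, a right Hilbert $X_{d(p)}$-module $X_p$ for each other arrow $p$, and an associative bilinear multiplication $X_p\times X_q\to X_{pq}$ extending the algebra and module structures. For $\xi\in X_p$, we require each map $X_q\to X_{pq}$, $\eta\mapsto\xi\eta$, to have an adjoint $\zeta\mapsto\xi^*\zeta$, with
$$\xi^*(\zeta\eta)=(\xi^*\zeta)\eta\qquad(\zeta\in X_{pq},\ \eta\in X_r).\tag{1}$$
It follows that the $X_v$ act on the left by \*-homomorphisms, and that $\langle\xi\eta,\xi'\eta'\rangle=\langle\eta,\langle\xi,\xi'\rangle\eta'\rangle$. The product systems of [4, 12], in which $X_p\otimes X_q\cong X_{pq}$, are examples.

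Let $\mathcal X$ be the algebraic direct sum of the $X_p$, with non-composable products equal to zero. Elements of the $X_p$ are called *homogeneous*. The completion of $\mathcal X$ for $\langle x,y\rangle=\sum_p\langle x_p,y_p\rangle$ is the Fock module $\mathcal F$ over $\bigoplus_vX_v$, and $\|x\|$ always denotes this module norm.

By left cancellation, $L(x)y=xy$ defines an adjointable operator on $\mathcal F$. For $\xi\in X_p$ and $\eta\in X_r$, the vector $L(\xi)^*\eta$ is $\xi^*\eta$ if $r\in pP$, and is $0$ otherwise. The *Fock algebra* and the *tensor algebra* are
$$\mathcal T=C^*(L(\mathcal X)),\qquad \mathcal T^+=\overline{L(\mathcal X)}.$$

A *representation* is a homomorphism $t$ from $\mathcal X$ to a C\*-algebra such that $t(\xi)^*t(\zeta)=t(\xi^*\zeta)$ for $\xi\in X_p$ and $\zeta\in X_{pq}$. It is contractive on each $X_p$. Say that $\eta\in X_r$ *avoids* $p$ if $\eta X_s=0$ whenever $rs\in pP$. We call $t$

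* **orthogonal** if $t(X_p)^*t(\eta)=0$ whenever $\eta$ avoids $p$;
* **graded** if there is a constant $C$ with $\|x_p\|\le C\|t(x)\|$ for all $x\in\mathcal X$ and $p\in P$.

The Fock representation $L$ has both properties, with $C=1$. When the left actions are injective, orthogonality says only that $t(X_p)^*t(X_r)=0$ if $pP\cap rP=\emptyset$.

A *right ideal* is a subspace $D=\bigoplus_pD_p\subseteq\mathcal X$, with $D_p\subseteq X_p$, such that $D\mathcal X\subseteq D$. It need not be closed. An *extension* of a homogeneous $\eta$ is a nonzero element $\eta\zeta$ with $\zeta$ homogeneous. We call $D$ **essential** if every nonzero homogeneous element has an extension in $D$. For $T\in\mathcal T$ put
$$\rho(T)=\inf_{D\text{ essential}}\|T|_D\|,\qquad N=\{T\in\mathcal T:\rho(T)=0\}.$$

### New results

**Theorem A.** *Let $X$ be any product system over a cancellative small category.*

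1. *$N$ is the Shilov ideal of $\mathcal T^+$, and $\rho$ is the quotient norm. Thus $C^*_{\rm env}(\mathcal T^+)=\mathcal T/N$.*
2. *The representation $j(x)=L(x)+N$ is orthogonal and graded. For every orthogonal graded representation $t$ there is a surjective \*-homomorphism $C^*(t)\to C^*_{\rm env}(\mathcal T^+)$ with $t(x)\mapsto j(x)$.*
3. *For a \*-homomorphism $\pi$ of $\mathcal T$, the following are equivalent: (a) $\pi\circ L$ is graded; (b) $\pi$ is bounded below on $\mathcal T^+$; (c) $\pi$ is completely isometric on $\mathcal T^+$; (d) $\ker\pi\subseteq N$.*

This removes the group from [4] and [12]. Even for submonoids of groups, part 2 has weaker hypotheses than the earlier co-universality theorems; see the end of §2.

When every $X_p=\mathbb C$, write $C^*_\lambda(P)$ and $\mathcal A_\lambda(P)$ for $\mathcal T$ and $\mathcal T^+$. Let $\partial\mathcal G$ be the boundary groupoid, recalled in §3.

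**Theorem B.**

1. *For every cancellative small category $P$, there is a canonical isomorphism*
$$C^*_{\rm env}(\mathcal A_\lambda(P))\cong C^*_{\rm ess}(\partial\mathcal G).$$
*So the envelope is canonically $C^*_r(\partial\mathcal G)$ exactly when the singular ideal vanishes. This holds whenever $\partial\mathcal G$ is Hausdorff, and in particular whenever $P$ is finitely aligned.*
2. *There is a countable cancellative monoid for which the canonical map from the boundary quotient onto the envelope is not injective.*

A C\*-algebra is *RFD* if its finite-dimensional representations separate points.

**Theorem C.** *Let $G$ be a discrete group.*

1. *If $C^*(G)$ is RFD, then every coaction of $G$ on an operator algebra extends to the C\*-envelope.*
2. *If $G$ has property (T) and $C^*(G)$ is not RFD, then some coaction of $G$ on a finite-dimensional unital operator algebra does not extend.*

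Part 2 applies to $SL_3(\mathbb Z)$, whose full C\*-algebra is not RFD [1]. So the equivariant envelope of [4] can differ from the ordinary one.

The right ideals in Lemma 3 below are a version of the modules with which Sehnem [11], following Sims and Yeend, defines strong covariance. Our use of them is in the spirit of [12] and of the construction of maximal rings of quotients in algebra.

## 2. Proof of Theorem A

Every nonzero homogeneous $\eta$ has an extension, namely $\eta\langle\eta,\eta\rangle$. An extension of an extension is an extension. Hence $\mathcal X$ is essential, and finite intersections of essential right ideals are essential.

**Lemma 1.** *Let $D$ be essential and $x^1,\dots,x^n\in\mathcal X$. Every nonzero homogeneous $\eta_0$ has an extension $\eta$ with $x^i\eta\in D$ for all $i$.*

*Proof.* The condition $x\eta\in D$ persists under further extension, so it suffices to treat one homogeneous $x$. If $x\eta_0=0$, any extension works. Otherwise choose an extension $x\eta_0\zeta\in D$ and take $\eta=\eta_0\zeta$. ∎

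The next lemma is where right cancellation enters.

**Lemma 2.** *Let $x,y\in\mathcal X^n$, let $0<c<\|y\|$, and let $D$ be essential. There is a homogeneous $\eta$ of norm one with*
$$x\eta\in D^n,\qquad\|x\eta\|\le\|x\|,\qquad\|y\eta\|\ge c.$$

*Proof.* Let $z\in\mathcal X^n$ and $\eta\in X_q$. The arrows $pq$ are distinct for distinct $p$, so
$$\langle z\eta,z\eta\rangle=\langle\eta,\langle z,z\rangle\eta\rangle.$$
In particular $\|z\eta\|\le\|z\|\|\eta\|$.

Put $b=\langle y,y\rangle$. Choose an object $v$ with $\|b_v\|>c^2$, and let $\eta_0=(b_v-c^2)_+\in X_v$. Then $\eta_0\ne0$ and $\eta_0b\eta_0\ge c^2\eta_0^2$. Lemma 1 gives an extension $\eta=\eta_0\zeta$ with $x\eta\in D^n$. It satisfies
$$\langle y\eta,y\eta\rangle=\langle\zeta,\eta_0b\eta_0\zeta\rangle\ge c^2\langle\eta,\eta\rangle.$$
Now normalize $\eta$. ∎

A *polynomial* is an element $f$ of the free non-unital \*-algebra on the set of homogeneous elements. We write $f(t)$ for its value in a representation $t$.

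**Lemma 3.** *For every polynomial $f$ and essential $D'$, there is an essential $D$ such that $f(L)D\subseteq D'$ and*
$$f(t)\,t(x)=t\big(f(L)x\big)\tag{2}$$
*for all $x\in D$ and all orthogonal representations $t$.*

*Proof.* The polynomials with this property form an algebra. For a sum, intersect the two ideals. For a product $fg$, choose $D_1$ for the pair $(f,D')$, and then choose $D$ for $(g,D_1)$. It remains to treat $f=\xi$ and $f=\xi^*$, where $\xi\in X_p$.

For $f=\xi$ take $D=\{x:\xi x\in D'\}$. It is a right ideal by left cancellation, and it is essential by Lemma 1.

For $f=\xi^*$ put
$$D_r=\begin{cases}\{\eta\in X_r:\xi^*\eta\in D'\},&r\in pP,\\ \{\eta\in X_r:\eta\text{ avoids }p\},&r\notin pP.\end{cases}$$
Extensions of elements of the first kind are of the first kind, by (1). Extensions of elements of the second kind have degree outside $pP$ and avoid $p$. So $D$ is a right ideal, and clearly $L(\xi)^*D\subseteq D'$. Identity (2) holds on the first kind because $t$ is a representation. On the second kind both sides vanish, by orthogonality.

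To see that $D$ is essential, let $0\neq\eta\in X_r$. If $\eta$ avoids $p$, then $r\notin pP$, so $\eta$ and its extensions lie in $D$. Otherwise $\eta$ has an extension $\eta_1$ of degree in $pP$. If $\xi^*\eta_1=0$, then $\eta_1\in D$. If not, choose an extension $(\xi^*\eta_1)\zeta\in D'$. By (1), $\eta_1\zeta$ is nonzero and lies in $D$. ∎

Let $D_f$ be an ideal given by Lemma 3 for $D'=\mathcal X$. When $f$ contains no adjoints, we take $D_f=\mathcal X$. Putting $t=L$ in (2) gives
$$f(L)(x\eta)=(f(L)x)\eta\qquad(x\in D_f,\ \eta\in\mathcal X).\tag{3}$$

**Lemma 4.** *$N$ is a closed ideal of $\mathcal T$, the quotient norm is $\rho$, and the quotient map is completely isometric on $\mathcal T^+$. Moreover, $\rho(f(L))=\|f(L)|_{D_f}\|$ for every polynomial $f$.*

*Proof.* For $T\in M_n(\mathcal T)$ put $\rho_n(T)=\inf_D\|T|_{D^n}\|$. This is a seminorm, since essential ideals are closed under finite intersections. It is dominated by the norm.

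Suppose $T$ has polynomial entries and $D'$ is essential. By Lemma 3, $TD^n\subseteq(D')^n$ for all sufficiently small essential $D$. Hence $\rho_n(ST)\le\rho_n(S)\rho_n(T)$, and by continuity this holds for all $S$ and $T$. Also $\|Tx\|^2\le\|x\|\,\|T^*Tx\|$ gives $\rho_n(T)^2\le\rho_n(T^*T)$. Thus $\rho_n$ is a C\*-seminorm.

Its kernel is $M_n(N)$, because
$$\max_{i,k}\rho(T_{ik})\le\rho_n(T)\le\sum_{i,k}\rho(T_{ik}).$$
By uniqueness of C\*-norms, $\rho_n$ induces the norm of $M_n(\mathcal T/N)$.

Now let $S=(f_{ik}(L))$ and $D_0=\bigcap D_{f_{ik}}$. Take $x\in D_0^n$ and any essential $D$, and apply Lemma 2 to $x$ and $y=Sx$. Since $S(x\eta)=y\eta$ by (3), we get $\|Sx\|\le\|S|_{D^n}\|\,\|x\|$. Therefore $\rho_n(S)=\|S|_{D_0^n}\|$. If the entries of $S$ lie in $L(\mathcal X)$, then $D_0=\mathcal X$, so $\rho_n(S)=\|S\|$. ∎

Let $Q_r$ be the projection of $\mathcal F$ onto $X_r$. Define a seminorm $\mu\le\rho$ on $\mathcal T$ by
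$$\mu(T)=\inf_{D\text{ essential}}\ \sup\{\|Q_rT\eta\|:\ r\in P,\ \eta\in D\text{ homogeneous},\ \|\eta\|\le1\}.$$
The following lemma replaces the faithful conditional expectation of the group-embeddable theory.

**Lemma 5.** *If $\mu(T)=0$, then $T\in N$.*

*Proof.* Let $\varepsilon>0$, and choose $S=f(L)$ with $\|T-S\|<\varepsilon$. Take $x\in D_f$ with $\|x\|\le1$, put $y=Sx\in\mathcal X$, and suppose $0<c<\|y\|$. Let $n$ and $m$ be the numbers of nonzero components of $x$ and $y$.

Choose an essential $D$ for which the supremum defining $\mu(T)$ is less than $\varepsilon/(mn)$, and take $\eta$ from Lemma 2. Then $x\eta$ is a sum of at most $n$ homogeneous elements of $D$, each of norm at most one. The vector $S(x\eta)=y\eta$ has at most $m$ nonzero components. Let $Q$ be the projection onto the corresponding summands. Then
$$c\le\|QS(x\eta)\|\le\|QT(x\eta)\|+\varepsilon\le2\varepsilon.$$
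Hence $\|S|_{D_f}\|\le2\varepsilon$, and so $\rho(T)\le3\varepsilon$. ∎

*Proof of Theorem A.* The representation $j$ is orthogonal because $L$ is, and it is graded by Lemma 4.

Let $t$ be orthogonal and graded with constant $C$. For a polynomial $f$ and a homogeneous $\eta\in D_f$, identity (2) gives
$$\|Q_rf(L)\eta\|\le C\|t(f(L)\eta)\|=C\|f(t)t(\eta)\|\le C\|f(t)\|\,\|\eta\|.$$
Thus $\mu(f(L))\le C\|f(t)\|$.

Let $B\subseteq C^*(t)\oplus\mathcal T$ be the C\*-algebra generated by the pairs $(t(x),L(x))$. By continuity, $\mu(T)\le C\|b\|$ for all $(b,T)\in B$. By Lemma 5, $(0,T)\in B$ implies $T\in N$. So the surjection $B\to\mathcal T/N$ factors through the coordinate projection $B\to C^*(t)$. This gives a surjection $C^*(t)\to\mathcal T/N$ with $t(x)\mapsto j(x)$.

In part 3, (d)⇒(c) follows from Lemma 4, and (c)⇒(b)⇒(a) is immediate. For (a)⇒(d), apply the preceding paragraph to $t=\pi\circ L$. Finally, (c)⇔(d) says that $N$ is the largest boundary ideal. This proves part 1 and completes part 2. ∎

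### Comparison with [4] and [12]

Let $P$ be a submonoid of a group $G$. An injective gauge-compatible representation is graded, as one sees by taking Fourier coefficients of the coaction. A representation of the Fell bundle of $\mathcal T$ is orthogonal, since $L(\xi)^*L(\eta)=0$ is a relation in that bundle.

Nica-covariant representations are also orthogonal. Let $\xi\in X_p$, and let $\eta\in X_r$ avoid $p$. If $pP\cap rP=wP$, then $\theta_{\eta,\eta}\otimes1$ vanishes on $X_w$. So, whether or not $pP\cap rP$ is empty, Nica covariance gives $t(\xi)t(\xi)^*t(\eta)t(\eta)^*=0$. Hence $t(\xi)^*t(\eta)=0$.

The coaction on the envelope is recovered as follows. The expectation $E(T)=\sum_rQ_rTQ_r$ satisfies $\mu(E(T))\le\mu(T)$, so it descends to $\mathcal T/N$. Theorem A gives a surjection $C^*(j\otimes\lambda)\to\mathcal T/N$. It is injective on the unit fibre and intertwines the expectations, the first of which is faithful. So it is an isomorphism. Its inverse is a reduced coaction, which lifts to a normal coaction by [4, Proposition 3.4].

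### The hypotheses cannot be dropped

The free monoid on two generators inside $C^*_r(\mathbb F_2)$ gives a graded representation with no canonical map onto the envelope $\mathcal O_2$. The trivial representation of $\mathbb N$ is orthogonal and has no map onto $C(\mathbb T)$.

Right cancellation is needed too. Consider the left cancellative category with three objects whose non-identity arrows are $p\ne q$, $r$, and $pr=qr$. The nonzero operator $L(p)-L(q)$ vanishes on the essential right ideal spanned by the arrows with domain $d(r)$. So $N$ is not a boundary ideal.

## 3. Proof of Theorem B(1)

Let every $X_p=\mathbb C$. Then $L$ is the left regular representation $V$ on $\ell^2(P)$. Essential right ideals correspond to subsets $D\subseteq P$ that satisfy $DP\subseteq D$ and meet every $pP$.

We recall the groupoid model; see [7, §2] and [2, §2]. The left inverse hull $I$ is the inverse semigroup of partial bijections of $P$ generated by the maps $q\mapsto pq$. Each $s\in I$ satisfies $s(qr)=s(q)r$ for $q\in\operatorname{dom}s$, and defines a partial isometry $V_s$. The domains of elements of $I$ are the *constructible ideals*.

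Let $\Omega$ be the closure, among nonzero characters of the semilattice of constructible ideals, of the characters $\chi_p(E)=1_E(p)$. Let $\partial\Omega\subseteq\Omega$ be the closure of the maximal characters, which correspond to ultrafilters. We use two standard facts [7, Lemma 2.21]:

* Every nonempty constructible $E$ has $\chi(E)=1$ for some maximal $\chi$.
* If $\chi$ is maximal and $\chi(E)=0$, then $\chi(E')=1$ for some constructible $E'$ disjoint from $E$.

Consequently each $U(q)=\{\chi\in\partial\Omega:\chi(qP)=1\}$ is nonempty and open. Also, every nonempty open subset of $\partial\Omega$ contains a set $\{\chi:\chi(E)=1\}$ with $E$ nonempty and constructible.

The groupoid $\mathcal G$ consists of the germs $[s,\chi]$ with $\chi\in\Omega$ and $\chi(\operatorname{dom}s)=1$. Here $[s,\chi]=[s',\chi]$ if $s$ and $s'$ agree on a constructible $E$ with $\chi(E)=1$. Its restriction to $\partial\Omega$ is $\partial\mathcal G$.

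Let $w_s\in C^*_r(\partial\mathcal G)$ be the indicator function of the bisection defined by $s$. The elements $w_p$, $p\in P$, generate this algebra. Let $\pi_\chi$ be the regular representation at $\chi$. Then $\pi_\chi(w_s)\delta_\chi$ equals $\delta_{[s,\chi]}$ if $\chi(\operatorname{dom}s)=1$, and is zero otherwise. The essential algebra of Kwaśniewski and Meyer [6] is $C^*_{\rm ess}(\partial\mathcal G)=C^*_r(\partial\mathcal G)/J$, where the *singular ideal* is
$$J=\{a:\ \pi_\chi(a)\delta_\chi=0\text{ for all }\chi\text{ outside a meagre set}\}.$$

Suppose $q\in\operatorname{dom}s\cap\operatorname{dom}s'$ and $\chi\in U(q)$. Then
$$[s,\chi]=[s',\chi]\iff s(q)=s'(q).\tag{4}$$
Indeed, if $s(q)=s'(q)$, then $s$ and $s'$ agree on $qP$. If the germs are equal, then $s$ and $s'$ agree at some $qr$, and we cancel $r$.

The representation $w$ is orthogonal. It is also graded: for $\chi\in U(d(p))$, (4) shows that $x_p$ is the coefficient of $\delta_{[p,\chi]}$ in $\pi_\chi(w(x))\delta_\chi$. Theorem A therefore gives a surjection
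$$\Phi:C^*_r(\partial\mathcal G)\to\mathcal T/N.$$

To compute its kernel, let $\nu(a)$ be the least $c\ge0$ such that $\|\pi_\chi(a)\delta_\chi\|\le c$ outside a meagre set. This is a continuous seminorm with kernel $J$. On $\mathcal T$ put
$$\nu'(T)=\inf_{D\text{ essential}}\sup_{q\in D}\|T\delta_q\|.$$
Since $\mu\le\nu'\le\rho$, Lemma 5 shows that $\nu'$ descends to a continuous norm on $\mathcal T/N$. It suffices to prove $\nu=\nu'\circ\Phi$ on finite sums $a=\sum_k\alpha_kw_{s_k}$.

Put $T=\sum_k\alpha_kV_{s_k}$. Let $D_0$ be the set of $q$ such that, for each $k$, the ideal $qP$ is contained in or disjoint from $\operatorname{dom}s_k$. This is an essential right ideal. By (4),
$$\|\pi_\chi(a)\delta_\chi\|=\|T\delta_q\|\qquad(q\in D_0,\ \chi\in U(q)).$$

Let $D\subseteq D_0$ be essential. It meets every nonempty constructible ideal, so $\bigcup_{q\in D}U(q)$ is open and dense. Each $U(q)$ is non-meagre by Baire's theorem. Hence $\nu(a)=\sup_{q\in D}\|T\delta_q\|$ for every such $D$, and so $\nu(a)=\nu'(T)$. Thus $\ker\Phi=J$.

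If $\partial\mathcal G$ is Hausdorff, then $J=0$, because the canonical expectation is faithful and takes values in continuous functions.

Finally, let $P$ be finitely aligned, so that each $pP\cap qP$ is a finite union of principal right ideals. Then each $\operatorname{dom}s$ is a finite union $\bigcup_iq_iP$. Any $\chi\in\partial\Omega$ with $\chi(\operatorname{dom}s)=1$ lies in some $U(q_i)$. On that set, by (4), $[s,\chi]$ is a unit if and only if $s(q_i)=q_i$. So the unit space is closed, and $\partial\mathcal G$ is Hausdorff. ∎

## 4. Proof of Theorem B(2)

In the non-Hausdorff case, "boundary quotient" has several possible meanings:

* the algebra $C^*_r(\partial\mathcal G)$;
* the quotient $C^*_\lambda(P)/K$, where $K$ is the image of $\ker\big(C^*_r(\mathcal G)\to C^*_r(\partial\mathcal G)\big)$ under the canonical surjection $C^*_r(\mathcal G)\to C^*_\lambda(P)$;
* the quotient of $C^*_\lambda(P)$ by the ideal of foundation set relations, which is contained in $K$ [10].

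Our example works for all three. Earlier examples of left cancellative monoids with non-Hausdorff groupoids appear in [9, 10].

### The monoid

Let $Y=\{y_n^+,y_n^-:n\ge1\}$ and $Z=Y\cup\{x_n:n\ge1\}$. Let $\theta:Z\to Z$ fix each $x_n$ and interchange $y_n^+$ and $y_n^-$. The *left letters* are $a_i,b_i,c_i$ for $i=0,1$. The *right letters* are $z$ and $\bar z$ for $z\in Z$, and $y'$ for $y\in Y$. Each right letter has an index $n$. Let $M$ be the monoid on these letters with relations
$$a_iz=b_i\,\overline{\theta^iz}\quad(z\in Z,\ i=0,1),\qquad c_0y=c_1y'\quad(y\in Y).$$

A *block* in a word is a left letter followed by a right letter. Blocks do not overlap, relations preserve their positions, and each block occurs in at most one relation. So two words are equal in $M$ exactly when one is obtained from the other by replacing some blocks by their partners. Partner blocks differ in both letters, so $M$ is cancellative.

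Give the letters $(y_n^\pm)'$ weight $2n$, and all other letters weight $0$. Let $\operatorname{wt}(m)$ be the least total weight of a word representing $m$. If $\ell$ is a right letter, then $\operatorname{wt}(\ell m)=\operatorname{wt}(\ell)+\operatorname{wt}(m)$. With $\langle\tau\rangle$ an infinite cyclic group, put
$$P=\{m\tau^k\in M\times\langle\tau\rangle:\ k\ge\operatorname{wt}(m)\}.$$
This is a countable cancellative monoid. It is generated by the central element $\tau$ and the elements $\ell\tau^{\operatorname{wt}(\ell)}$, where $\ell$ is a letter.

### An element of the Shilov ideal

By the description of equality in $M$, the map $s_i=b_i^{-1}a_i$ has domain $ZP$, and $s_i(zp)=\overline{\theta^iz}\,p$. Likewise, $c_1^{-1}c_0$ has domain
$$W=\bigcup_n\{y_n^+,y_n^-\}\tau^{2n}P.$$
So $ZP$ and $W$ are constructible. Put
$$T=(V_{s_0}-V_{s_1})(1-1_W).$$
Then $T\delta_p=0$ unless $p\in YP\setminus W$. Hence $T$ vanishes on the essential right ideal
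$$W\cup\{m\tau^k\in P:\ m\ne1\text{ does not begin with a letter of }Y\}.$$
By Theorem A, $T$ maps to zero in the envelope. On the other hand, the elements $p_n=y_n^+\tau^n$ satisfy $\|T\delta_{p_n}\|^2=2$.

### It survives in the boundary quotient

**Lemma 6.** *Every $s\in I$ satisfies exactly one of the following.*

* *(α) There are $h\ge0$, $u\in P$, and a map $\psi$ of the form $z\mapsto\theta^iz$ or $z\mapsto\overline{\theta^iz}$, such that $s(z\tau^h)=u\psi(z)$ for all $z\in Z$.*
* *(β) For all large $n$, $\operatorname{dom}s$ is disjoint from $\{p_n\}\cup x_nP$.*

*Proof.* The two conditions exclude each other. We use induction on the length of $s$ as a word in the generators $g$ of $P$ and their inverses.

The identity satisfies (α). Condition (β) passes from $s$ to $gs$ and $g^{-1}s$, and (α) passes to $gs$. In (α) we may replace $(h,u)$ by $(h+1,u\tau)$, so (α) also passes to $\tau^{-1}s$.

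It remains to consider $g^{-1}s$, where $g=\ell\tau^{\operatorname{wt}(\ell)}$ and $s$ satisfies (α) with $u=m\tau^k$. If $m\in\ell M$, then $u\in gP$ after increasing $h$, and (α) holds.

Suppose $m\notin\ell M$. Let $z\in Z$ have index so large that $\psi(z)\neq\ell$, and suppose that $g^{-1}s$ is defined somewhere on $zP$. (If there is no such $z$, then (β) holds.) Then $g^{-1}s$ is defined somewhere on $z\tau^hP$, so $m\psi(z)M$ meets $\ell M$. This forces $m$ to be a single left letter, and $m\psi(z)$ to be a block whose partner begins with $\ell$. There are two cases.

* The relation is of the first kind. Then $m\psi(z)=\ell\psi'(z)$ for all $z\in Z$, where $\psi'$ is of the allowed form. So (α) holds.
* We have $m=c_0$, $\ell=c_1$ and $\psi(z)\in Y$. Then $z$ is none of the $x_n$. Moreover, $s(p_n)=c_0\psi(y_n^+)\tau^{n-h+k}$ lies outside $c_1P$ once $n\geq h$ and $n-h+k<2n$. So (β) holds. ∎

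Apply Lemma 6 to $\mathrm{id}_E$, where $E$ is constructible. For large $n$, the set $\{p_n\}\cup x_n\tau^nP$ is contained in $E$ in case (α), and disjoint from $E$ in case (β). Thus $\chi=\lim\chi_{p_n}$ exists. Any maximal characters $\chi_n\in U(x_n\tau^n)$ also converge to $\chi$, so $\chi\in\partial\Omega$.

If $[s,\chi]$ is a unit, then $s(p_n)=p_n$ for large $n$. Conversely, suppose that $s(p_n)=p_n$ for infinitely many $n$. Then (α) holds with $u=\tau^h$ and $\psi=\mathrm{id}$. So $s$ is the identity on the constructible ideal $\tau^hZP$, on which $\chi$ equals $1$. Hence $[s,\chi]$ is a unit. We have shown that
$$\lim_n\langle V_s\delta_{p_n},\delta_{p_n}\rangle=\langle\pi_\chi(w_s)\delta_\chi,\delta_\chi\rangle\qquad(s\in I).$$

The left side defines a state $\omega$ on $C^*_\lambda(P)$ with $\omega(T^*T)=2$. By the displayed identity, the pullback of $\omega$ to $C^*_r(\mathcal G)$ factors through $C^*_r(\partial\mathcal G)$. Therefore $T\notin K$, and $(w_{s_0}-w_{s_1})(1-w_{\mathrm{id}_W})$ is nonzero in $C^*_r(\partial\mathcal G)$. In each version of the boundary quotient, this gives a nonzero element that vanishes in the envelope. ∎

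## 5. Proof of Theorem C

A coaction is a completely isometric homomorphism $\delta:\mathcal A\to\mathcal A\otimes C^*(G)$ whose spectral subspaces $\mathcal A_g=\{a:\delta(a)=a\otimes u_g\}$ have dense span. It suffices that $\delta$ be completely contractive, because the trivial character provides a left inverse. For the same reason, any \*-homomorphism $C^*_{\rm env}(\mathcal A)\to C^*_{\rm env}(\mathcal A)\otimes C^*(G)$ extending $\delta$ is a coaction.

### Part 1

By Meyer's unitization theorem [8], we may assume that $\mathcal A$ and $\delta$ are unital. A representation is *maximal* if it is a direct summand of each of its dilations. By [5], there is a maximal representation $\pi$ on a Hilbert space $H$ with $C^*(\pi(\mathcal A))=C^*_{\rm env}(\mathcal A)$, and every maximal representation extends to a \*-representation of $C^*_{\rm env}(\mathcal A)$.

Let $v$ be a unitary representation of $G$ on $\mathbb C^n$. We claim that $(\pi\otimes v)\delta$ is maximal. Let $\sigma$ be a dilation of it. The unit vector $\zeta=n^{-1/2}\sum_ie_i\otimes\bar e_i$ is invariant under $v\otimes\bar v$. So $(\sigma\otimes\bar v)\delta$ compresses to $\pi$ on $H\otimes\zeta$, and this subspace is therefore reducing. For $a\in\mathcal A_g$ and $h\in H$, it follows that
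$$\sum_i\sigma(a)(h\otimes e_i)\otimes\bar v_g\bar e_i\in H\otimes\mathbb C^n\otimes\overline{\mathbb C^n}.$$
The vectors $\bar v_g\bar e_i$ form a basis, so $\sigma(a)$ leaves $H\otimes\mathbb C^n$ invariant. The same argument applies to $\sigma(a)^*$. This proves the claim.

Thus each $(\pi\otimes v)\delta$ extends to a \*-representation of the envelope. The direct sum of all finite-dimensional $v$ is faithful on $C^*(G)$, so the direct sum of these extensions is an extension of $\delta$. ∎

### Part 2

A unitary representation is *weakly mixing* if it has no nonzero finite-dimensional subrepresentation. Every representation is a direct sum of finite-dimensional ones and a weakly mixing one. The tensor product of a weakly mixing representation with any representation is weakly mixing.

Let $\varphi$ be the direct sum of the finite-dimensional irreducible representations of $G$. Let $\sigma$ be the direct sum of its cyclic weakly mixing representations. In each case take one representation from every equivalence class.

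By property (T), there are a finite generating set $S\ni e$ and $\kappa<1$ such that $\|\sum_{s\in S}\pi(s)\|\le\kappa|S|$ for every unitary representation $\pi$ without nonzero invariant vectors. Choose $c>1$ with $c\kappa<1$. Using $2\times2$ matrix units, put
$$x_s=\big(e_{12}\otimes\varphi(s)\big)\oplus\big(c\,e_{12}\otimes\sigma(s)\big),\qquad\mathcal A=\operatorname{span}\{1,x_s:s\in S\}.$$
This is an algebra, since $x_sx_{s'}=0$.

We check that $1\mapsto1\otimes1$, $x_s\mapsto x_s\otimes u_s$ defines a coaction $\delta$. Fix scalar matrices $\alpha$ and $\beta_s$. For a real number $r$ and a unitary representation $\pi$, put
$$n(r,\pi)=\Big\|\alpha\otimes1+r\sum_s\beta_s\otimes e_{12}\otimes\pi(s)\Big\|.$$
The element $\alpha\otimes1+\sum_s\beta_s\otimes x_s$ has norm $\max\{n(1,\varphi),n(c,\sigma)\}$. By the facts above, its image has norm
$$\max\{n(1,\varphi\otimes u),\,n(c,\sigma\otimes u)\}\le\max\{n(1,\varphi),\,n(1,\sigma),\,n(c,\sigma)\}.$$
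The function $r\mapsto n(r,\sigma)$ is even and convex, so $n(1,\sigma)\le n(c,\sigma)$. Hence $\delta$ is well defined and completely contractive.

Suppose that $\delta$ extends to $\tilde\delta$ on the envelope, and let $q:C^*(\mathcal A)\to C^*_{\rm env}(\mathcal A)$ be the canonical map. Since $x_e^*x_e=e_{22}\oplus c^2e_{22}$, the projection $z=e_{22}\oplus0$ is a polynomial in $x_e^*x_e$. The elements
$$k_s=zx_e^*x_s=\big(e_{22}\otimes\varphi(s)\big)\oplus0$$
generate a copy $B$ of $\varphi(C^*(G))$, and they satisfy $\tilde\delta(q(k_s))=q(k_s)\otimes u_s$.

Put $x=\sum_sx_s$. Then $\|q(x)\|=\|x\|=|S|$, because $\varphi$ contains the trivial representation. The two direct summands of $x$ are $xz$ and $x(1-z)$, and $\|x(1-z)\|\le c\kappa|S|<|S|$. So $\|q(xz)\|=|S|$. Since $xz=x_ez\sum_sk_s$ and $\|x_ez\|=1$, we get
$$\Big\|\sum_sq(k_s)\Big\|=|S|.$$

By the choice of $\kappa$, in a faithful unital representation of $q(B)$ the unitaries $q(k_s)$ have a common fixed unit vector. This gives a character $\epsilon$ of $q(B)$ with $\epsilon(q(k_s))=1$. Then
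$$(\epsilon\otimes\mathrm{id})\circ\tilde\delta\circ q:B\to C^*(G)$$
is a \*-homomorphism sending $\varphi(s)$ to $u_s$. So $\varphi$ is faithful on $C^*(G)$, contrary to the assumption that $C^*(G)$ is not RFD. ∎
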